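\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\W{{\cal P}}
\def\P{{\bf P}}
\def\Char{{\rm Char}}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\title{\bf Characteristic varieties of sparse line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{0. Introduction.}

In [L] Libgober expressed the characteristic varieties of a plane curve through the superabundances of linear systems attached to its singular points. Zariski's sextics show that such superabundances can depend on the position of the points. Whether this ever happens for an arrangement of lines is still unknown (cf. [S2]). The question includes the problem of deciding whether the intersection lattice determines the first Betti number of the Milnor fiber.

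The components containing the trivial character are combinatorial ([L], [LY]) and are described by multinets ([FY]). The difficulty lies in the translated components, first found in [S1], and in the isolated points. The answer is positive when all multiple points lie on two lines of the arrangement ([NR]). For the Milnor fiber it is positive when there are only double and triple points ([PS]). For topological arrangements it is negative ([Sug]).

Here we settle the question for all arrangements whose incidences are not overdetermined. A set of $n$ lines has $2n-8$ moduli, and a point $p$ lying on $m_p$ of the lines imposes $m_p-2$ conditions. We call an arrangement {\it sparse} if each of its subarrangements with $n\ge 6$ lines satisfies
$$\sum_p (m_p-2)\le 2n-8, \eqno (0.1)$$
where the points and multiplicities are those of the subarrangement.

\medskip\noindent{\bf Theorem.} {\it All characteristic varieties $\Char_i$ of a sparse arrangement, including their translated components and isolated points, are determined by the intersection lattice.}
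\medskip

The hypothesis depends only on the lattice, and it bounds neither the number of lines nor the multiplicities. It holds whenever the incidence conditions are independent. It holds for Rybnikov's arrangements, so a sparse lattice does not determine the fundamental group (cf. 3.3). The theorem implies that the Betti numbers of the Milnor fiber and of all finite abelian covers of a sparse arrangement are combinatorial. We do not solve the problem for arbitrary arrangements. What we show is that any counterexample contains a subarrangement whose space of realizations has negative expected dimension.

For superabundances the result is more precise (theorem 3.1.1). If the support of a character is sparse, Libgober's linear system has the smallest superabundance that the Riemann--Roch theorem allows, unless the support has at most 12 lines. The exceptions come from pencils of genus one or pencils of quartics, and these pencils exist in every realization of the lattice.

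The proof starts from the class of $\sqrt{-1}\,\omega\wedge\bar\omega$, where $\omega$ is a holomorphic form on a cyclic cover. Xie, Yu and Zheng [XYZ] used this class to obtain the inequality $n^2\le\sum m_p^2$ for Milnor fibers, and that idea is essential below. We add an inequality for each individual line (2.1.3), and then sort the forms by the degree of the canonical class on $\sqrt{-1}\,\omega\wedge\bar\omega$. Lines on which the character is trivial are treated in section 4 by means of Artal's twisted intersection matrix [Art]. For curves with isolated singularities, a link between Alexander polynomials and excess deformations was found by Kloosterman [K].

\section{Preliminaries}

\subsection{Setting.}

Let $\A$ be a finite set of lines in $\P^2$ with complement $U$. A character $\chi$ of $\pi_1(U)$ is given by its values $t_L$ on the meridians, subject to $\prod t_L=1$. Its {\it depth} is $d(\chi)=\dim H^1(U,\chi)$. Away from the trivial character, $\Char_i(\A)=\{\chi\mid d(\chi)\ge i\}$. Whether the trivial character belongs to $\Char_i$ is decided by the cohomology ring (cf. [L], 1.4.1), and hence by the lattice. Each $\Char_i$ is a finite union of subtori translated by points of finite order ([Ar], [ACM]). It therefore suffices to consider characters $\chi\ne1$ of finite order $N$.

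The {\it support} of $\chi$ is $\B=\{L\mid t_L\ne1\}$. From now on $n=|\B|$, and $m_p$ is the number of lines of $\B$ through $p$. We denote by $\A'$ a second arrangement with a fixed isomorphism of its lattice with that of $\A$. This identifies the characters, and also the Picard groups of corresponding blow ups of the plane. On a blow up, $H$ is the class of a line and $E_p$ is the exceptional curve over $p$. A line and its proper preimage are denoted by the same letter.

\subsection{Cyclic covers.}

Write $t_L=\exp(2\pi\sqrt{-1}\,\theta_L)$ with $0<\theta_L<1$ for $L\in\B$, and let $l_L$ be an equation of $L$. In affine coordinates, $z=\prod l_L^{\theta_L}$ generates a cyclic extension of ${\bf C}(\P^2)$ with group $G$ of order $N$. Let $\hat X$ be the blow up of all intersection points of $\B$. Let $\pi:Y\to\hat X$ be the minimal resolution of the normalization of $\hat X$ in this extension. The curves contracted by $\pi$ form chains of rational curves.

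A subscript $\chi$ denotes the eigenspace on which $G$ acts as it does on $z$. Put
$$h(\chi)=\dim H^0(Y,\Omega^1)_\chi,\qquad g(\chi)=\dim H^0(Y,\Omega^2)_\chi .$$
Let $k=\sum_{L\in\B}(1-\theta_L)$ and $k_p=\sum_{L\ni p}(1-\theta_L)$. With $[\ ]$ and $\{\ \}$ denoting integer and fractional parts, set
$${\cal L}=kH-\sum_p[k_p]E_p\equiv\sum_L(1-\theta_L)L+\sum_p\{k_p\}E_p. \eqno (1.2.1)$$
Then $H^i(Y,\Omega^2)_\chi=H^i(\hat X,K+{\cal L})$ (cf. [EV], \S3). Moreover $H^1(Y,\Omega^2)_\chi\cong H^0(Y,\Omega^1)_\chi$ by the hard Lefschetz theorem, and $H^2(Y,\Omega^2)_\chi=0$. So $h(\chi)$ is the superabundance of $|K+{\cal L}|$, as in [L], and Riemann--Roch gives
$$g(\chi)-h(\chi)=\rho(\chi):={k-1\choose 2}-\sum_p{[k_p]\choose 2}. \eqno (1.2.2)$$
The number $\rho(\chi)$ depends only on the lattice and on $\chi$.

\subsection{Pencils.}

Let $X$ be the blow up of some intersection points of $\B$. Let $f:X\to\P^1$ be a fibration, i.e. a surjection with connected fibers, for which all $E_p$ are horizontal. Since $X$ is simply connected, $f$ has at most two multiple fibers, and their multiplicities are coprime.

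We say that $f$ {\it induces} $\chi$ if $z$ is a rational function times $\prod(f-c_i)^{\beta_i}$, with $0<\beta_i<1$ and $\sum\beta_i\in{\bf Z}$. The fibers $F_i=f^{-1}(c_i)$ are then called {\it special}; there are at least two of them. A component of $F_i$ of multiplicity $\nu$ is called {\it hidden} if $\nu\beta_i\in{\bf Z}$, which forces $\nu\ge2$. The other components of the special fibers are exactly the lines of $\B$.

The corresponding cyclic cover of $\P^1$ has $\sum(1-\beta_i)-1$ independent holomorphic forms with character $\chi$. If this number is positive, there are at least three special fibers.

\begin{lem}
Let $T=H-\sum x_pE_p$ be a nef class on $\hat X$ with $T^2=0$. Let $Y\to B$ be a $G$-equivariant fibration onto a curve, with fibers orthogonal to $\pi^*T$, such that $G$ acts faithfully on $B$. Then $\chi$ is induced by a fibration on the blow up $X$ of the points with $x_p>0$. Its fiber class is a multiple of $T$.
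\end{lem}

\noindent{\bf Proof.} The quotient by $G$ is a pencil on $\hat X$ with base $B/G=\P^1$ and irreducible general member $F$. Since $F$ is nef and $F\cdot T=0$, the Hodge index theorem makes $F$ a multiple of $T$. Hence $F^2=0$, and the pencil is a fibration on $X$. As the action on $B$ is faithful, $B$ carries a function which transforms like $z$. $\Box$

\begin{lem}
Suppose that $f$ induces $\chi$. Let $F_1,\dots,F_j$, $j\ge3$, be distinct fibers which include all the special ones. Assume that all their components are lines of $\A$, except possibly one hidden $(-1)$-curve $E$. Then for $\A'$ too, $\chi$ is induced by a fibration, with the same exponents $\beta_i$. The divisors corresponding to the $F_i$ are distinct fibers of it.
\end{lem}

\noindent{\bf Proof.} Let $X'$ be the blow up corresponding to $X$. The class of $E$ has $E^2=K\cdot E=-1$ and positive degree, so it is effective on $X'$ by Riemann--Roch. We obtain linearly equivalent effective divisors $F_i'$. They are distinct, because each contains a line which lies in no other $F_i'$ made of lines only.

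Two of them, say $F_1'$ and $F_2'$, consist of lines. They are connected and disjoint, so they span a pencil without base points. Let $f'$ be its Stein factorization, with fiber class $F_1'/\nu$. Each of $F'_1,F'_2$ is $\nu$ times a fiber of $f'$. The multiplicities of $F_1$ and $F_2$ are coprime, so $\nu=1$ and every $F_i'$ is a fiber. The image of $\sum\beta_iF_i'$ in the plane is congruent to $\sum\theta_LL$ modulo integral divisors. Hence $f'$ induces $\chi$. $\Box$

\section{Weights and fibrations of genus one.}

\subsection{The weights of a holomorphic form.}

Let $0\ne\omega\in H^0(Y,\Omega^1)_\chi$. The class of $\sqrt{-1}\,\omega\wedge\bar\omega$ is non zero, nef and $G$-invariant. It has square zero, and it is orthogonal exactly to the curves to which $\omega$ restricts as zero. These include all rational curves and all curves fixed pointwise by a non trivial element of $G$. The class is therefore a positive multiple of $\pi^*T$, where $T=H-\sum x_pE_p$ is nef and
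$$x_p\ge0,\qquad \sum_px_p^2=1,\qquad \sum_{p\in L}x_p=1\quad(L\in\B). \eqno (2.1.1)$$
Nefness also gives $x_p+x_q\le1$ for $p\ne q$. We put
$$\W=\{p\mid x_p>0\},\qquad \sigma=\sum x_p,$$
so that $K\cdot T=\sigma-3$. Let $X$ be the blow up of $\W$. In sections 2.1--3.2 sums over points are sums over $\W$.

At a general point of $L\in\B$ write $\omega=d(l_L^{\alpha_L}u)$, with $u$ holomorphic and non zero. Then $\alpha_L>0$ and $\alpha_L\equiv\theta_L$ modulo ${\bf Z}$. Put $s=\sum\alpha_L\in{\bf Z}$ and $a_p=\sum_{L\ni p}\alpha_L$. On $X$ the divisors
$$C=\sum L=nH-\sum m_pE_p,\qquad D=\sum\alpha_LL=sH-\sum a_pE_p$$
are orthogonal to $T$. That is,
$$n=\sum m_px_p,\qquad s=\sum a_px_p. \eqno (2.1.2)$$

\begin{prop}
For $p\in\W$ the number $a_p$ is an integer and $1\le a_p\le m_p-2$. For every $L\in\B$ one has $D\cdot L\le0$, i.e.
$$\sum_{p\in L}a_p\ge s. \eqno (2.1.3)$$
\end{prop}

\noindent{\bf Proof.} For $p\in\W$ the form $\omega$ has non zero restriction to the curves over $E_p$. So $E_p$ is not a branch curve, and $a_p\in{\bf Z}$. In a general coordinate $y$ on $E_p$, the restriction is $\prod_{L\ni p}(y-y_L)^{\alpha_L-1}Q(y)\,dy$ with $Q$ a non zero polynomial. Regularity at infinity gives $\deg Q\le m_p-a_p-2$.

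The form $\omega$ restricts as zero to every curve in the preimage of $L\subset X$. Near this preimage it therefore has a unique primitive $\varphi$ vanishing on the preimage. By uniqueness $\varphi$ is an eigenfunction of $G$, so $\varphi^N$ is a holomorphic function near $L\subset X$. Its divisor is $ND$ plus an effective divisor not containing $L$. This divisor has degree zero on $L$, whence $D\cdot L\le 0$. $\Box$

\subsection{Consequences of sparseness.}

Let $b=\sum(m_p-2)$. By (2.1.2) and the Cauchy inequality,
$$n^2\le\sum m_p^2=9b+\sum(m_p-3)(m_p-6), \eqno (2.2.1)$$
with equality only if $x_p=m_p/n$ for all $p\in\W$.

\begin{prop}
Let $\B$ be sparse and $\sigma\ge3$. Then $n\le12$, and $m_p\le6$ for all $p\in\W$. If $n=12$, then $b=16$, $x_p=m_p/12$ and $m_p\in\{3,6\}$. If $\sigma=3$, then $|\W|\le10$.
\end{prop}

\noindent{\bf Proof.} We have $n\ge3\sigma\ge9$. So $b\le2n-8$, and (2.2.1) gives
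$$(n-6)(n-12)\le\sum(m_p-3)(m_p-6). \eqno (2.2.2)$$
Fix $p_0\in\W$ of multiplicity $m$ and weight $x_0<1$, and put $r=n-m$. For $p\ne p_0$ let $r_p$ be the number of lines through $p$ which miss $p_0$. Thus $r_p\ge m_p-1\ge2$. Writing $\sum'$ for a sum over $p\ne p_0$, we have
$${\sum}'r_px_p=r,\qquad {\sum}'r_p(r_p-1)\le r(r-1). \eqno (2.2.3)$$
The first relation gives $\sigma\le x_0+r/2$, so $r\ge5$.

Suppose that $m\ge7$. If $r=5$, then
$${\sum}'m_p^2\le\frac92{\sum}'r_p(r_p-1)\le90<10m+25=n^2-m^2,$$
contrary to (2.2.1). Let $r\ge6$. The ratio $(j-2)(j-5)/j(j-1)$ increases for $j\ge5$, so (2.2.3) yields $\sum'(m_p-3)(m_p-6)\le(r-2)(r-5)$. Then (2.2.2) becomes $m(2r-9)\le11r-44$, which leaves only $r=6$, $m=7$. In this case (2.2.2) requires a second point of multiplicity 7. Every line passes through one of the two, so there is no third point in $\W$ and $\sigma\le1$. This is a contradiction.

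Hence all $m_p\le6$, and (2.2.1) reads
$$n^2\le\sum m_p^2=9b-2q\le18n-72-2q, \eqno (2.2.4)$$
where $q$ is the number of points of $\W$ of multiplicity 4 or 5. This gives $n\le12$ and the statement about $n=12$.

Finally let $\sigma=3$. By (2.1.2), the inequality $b\le2n-8$ is equivalent to
$$|\W|\le10-\sum(m_p-3)(1-2x_p).$$
If $|\W|\ge11$, exactly one point $p_0$ has $x_0>\frac12$, and $|\W|\le10+(m-3)(2x_0-1)$. Hence $m=5$ or $6$. If $m=5$, then $|\W|=11$ and $x_0\ge\frac34$. This contradicts the Cauchy inequality $(3-x_0)^2\le10(1-x_0^2)$ for the other ten points. If $m=6$, then $n\ne12$ because $x_0\ne\frac12$, so $r=5$. There are at least ten other points, so (2.2.3) forces all $r_p=2$. Then $\sum'x_p=\frac52$ and $x_0=\frac12$, a contradiction. $\Box$

\subsection{Fibrations of genus one.}

\begin{prop}
Let $\chi$ be induced by a fibration $f$ of genus one on the blow up $X$ of at most ten points. Assume that one of the following holds.

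a) $\sum(1-\beta_i)\ge2$ and $g(\chi)>0$.

b) Some non special fiber is a multiple of the sum of three or four lines, each of which is a $(-2)$-curve.

\noindent Then the special fibers have at most one hidden component, and it is a $(-1)$-curve.
\end{prop}

\noindent{\bf Proof.} Since $K_X^2\ge-1$, the map from $X$ to the relatively minimal model $S$ contracts at most one curve $E$. Put $\delta=H\cdot E\ge1$. If nothing is contracted, put $E=0$ and $\delta=0$.

We use the following facts about $S$ (cf. [BHPV], ch. V, and [CD], ch. V). If $F$ is the fiber class, then $-K_S\equiv F/\mu$ for an integer $\mu\ge1$. For $\mu=1$ there is no multiple fiber. For $\mu\ge2$ there is exactly one, of type $\mu I_k$. The Euler numbers of the fibers add up to 12. The root lattices of the fibers embed as an orthogonal sum in $E_8$. A non reduced fiber which is not multiple has type $I_k^*$, $II^*$, $III^*$ or $IV^*$; we call it a {\it star}. A star has Euler number at least 6, with equality only for $I_0^*$.

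From $K_X\equiv-F/\mu+E$ we get $H\cdot F=\mu(3+\delta)$.

Call {\it marked} the special fibers and, in case b), the given non special one. There are at least three marked fibers. A marked fiber is {\it bad} if it has a hidden component other than $E$, and {\it good} otherwise. We must show that none is bad. A bad fiber is multiple or a star. The components of a good fiber on $S$ are images of lines, so this fiber is singular. The sum $v$ of their multiplicities is
$$v=\mu(3+\delta)-m\delta, \eqno (2.3.1)$$
where $m$ is the multiplicity of the fiber at the image of $E$. Thus $m=0$ for all fibers but at most one.

\smallskip
{\it Case 1. There is no bad multiple fiber.} Suppose that there is a bad star. Two stars would leave no other singular fiber, hence no third marked fiber. So there are two good fibers. Their Euler numbers add up to at most 6, and neither is a star. Let $c'$ and $c''$ be their numbers of components on $S$.

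One of them, say the first, does not contain $E$, and (2.3.1) gives $c'\ge3+\delta$. The second then has Euler number at most $3-\delta$. If $\delta\ge1$, its reduced curve has at worst double points. So in all cases (2.3.1) gives $c''\ge3-\delta$. It follows that the three fibers have types $I_0^*$, $I_{c'}$, $I_{c''}$ with $c'+c''=6$, one of the last two being possibly multiple.

Hence $D_4\oplus A_{c'-1}\oplus A_{c''-1}$ has finite index in $E_8$. Its discriminant $4c'c''$ must be a square, so $c'=c''=3$ and the index is 6. This requires a non zero isotropic element in the discriminant group of $D_4$, and there is none.

\smallskip
{\it Case 2. The multiple fiber is bad.} Now $\mu\ge2$ and $H\cdot F\ge6$. Under b) the given non special fiber would be the multiple one, so a) holds. There are at least two other special fibers.

Each of them has Euler number at least 6, with one possible exception. This is clear for a star. A reduced special fiber is good and has $v$ components, and $v\ge6$ if $m\le2$. The exception has $m=3$. It is of type $IV$, and $v=3$ in (2.3.1) gives $\mu=2$, $\delta=3$.

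Suppose that the exception does not occur. Then there are exactly two other special fibers. They have type $I_6$ or $I_0^*$, and since the total rank is at most 8, both are $I_0^*$. A bad $I_0^*$ has exponent $\frac12$. The three exponents are non integers with integral sum, so at most one of them equals $\frac12$. Hence one $I_0^*$ is good. For it $v=6$ and $m\le3$, so $\mu=2$ by (2.3.1). The multiple fiber then has exponent $\frac12$, so both fibers $I_0^*$ are good. One of them misses $E$, whence $\delta=0$ and $F=-2K_X$. The two double lines meet at a blown up point $p$. The map $E_p\to\P^1$ has degree 2 and is ramified over three values, which is impossible.

Suppose that the exception occurs. Then there are exactly three special fibers. The third has Euler number at most 8. It is a star, since a reduced one would have 12 components by (2.3.1). Take a non zero form $z\eta\in H^0(Y,\Omega^2)_\chi$, where $\eta$ is a rational 2-form on $S$. The ${\bf Q}$-divisor $\Theta$ of $z\eta$ on $S$ is numerically equivalent to $K_S\equiv-F/2$. Since $z\eta$ is holomorphic on $Y$, its order along any curve on any blow up of $S$ exceeds $-1$.

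The horizontal coefficients of $\Theta$ are therefore non negative integers. They vanish because $\Theta\cdot F=0$. As $\Theta$ is orthogonal to all components of fibers, $\Theta=\sum\gamma_tF_t$ with $\sum\gamma_t=-\frac12$. We show that every $\gamma_t\ge0$, which is a contradiction.

Along non special fibers and along the hidden double fiber the orders are integers, so $\gamma_t\ge0$. The curve $E$ has degree 3, so it is hidden and the exponent of the fiber $IV$ lies in $\frac13{\bf Z}$. By a) the three exponents add up to 1. Thus they are $\frac12$ for the double fiber, $\frac13$ for $IV$ and $\frac16$ for the star. For $IV$ we have $\gamma\equiv\frac13$ modulo ${\bf Z}$, and the order along $E$ is $1+3\gamma>-1$. For the star we have $\gamma\equiv\frac16$, and a multiple component gives $\gamma>-\frac12$. In both cases $\gamma>0$. $\Box$

\section{The superabundances of a sparse arrangement.}

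\subsection{Statement of the theorem.}

\begin{theo}
Let $\chi\ne1$ be a character of finite order whose support is sparse.

a) Either $h(\chi)=\max(0,-\rho(\chi))$, or the support has at most 12 lines and $\chi$ is induced by a fibration as in lemma 1.3.2, with $h(\chi)=\sum(1-\beta_i)-1$. This fibration has genus one or is a pencil of quartics.

b) The number $h(\chi)$ is the same for all realizations of the lattice.
\end{theo}

\subsection{Proof of the theorem.}

{\it Step 1. Reductions.} Part b) follows from a). Indeed, in the first alternative (1.2.2) shows that $h(\chi)$ is at least as large for $\A'$ as for $\A$. In the second alternative the same follows from lemma 1.3.2, by pulling back forms from the cover of $\P^1$. One then exchanges $\A$ and $\A'$.

If $g(\chi)=0$ or $h(\chi)=0$, the first alternative holds by (1.2.2). Assume that both are positive. For any $0\ne\omega\in H^0(Y,\Omega^1)_\chi$ we have ${\cal L}\cdot T=0$ by (1.2.1). Since $K+{\cal L}$ is effective, $K\cdot T\ge0$, that is $\sigma\ge3$. So proposition 2.2.1 applies.

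\smallskip
{\it Step 2. The case where $\sigma=3$ for every $\omega$.} The divisor $K_Y-\pi^*K$ is supported on curves to which $\omega$ restricts as zero. Hence $K_Y\cdot\pi^*T=0$. The surface $Y$ has non zero holomorphic forms of degrees 1 and 2, so it has a unique minimal model, on which $G$ acts. On this model the canonical class is orthogonal to a non zero nef class. So the Kodaira dimension is 0 or 1.

In the first case the model is an abelian surface. Its 2-form is $\omega\wedge\omega'$ with $\omega'$ an eigenform. Since this 2-form has character $\chi$, the form $\omega'$ is invariant. This is impossible, because the quotient is rational.

In the second case every $\omega$ vanishes on the fibers of the canonical elliptic fibration $Y\to B$, and so comes from $B$. In particular $G$ acts faithfully on $B$. Lemma 1.3.1 gives a fibration on $X$ which induces $\chi$, with $h(\chi)=\sum(1-\beta_i)-1$. It has genus one because $K\cdot T=0$. Since $|\W|\le10$, proposition 2.3.1 a) gives the second alternative.

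\smallskip
{\it Step 3. The weights when $\sigma>3$ for some $\omega$.} We claim that $b=2n-8$ and
$$D=4T=4H-2E_{p_0}-\sum_{m_p=3}E_p. \eqno (3.2.1)$$
Here either $n=11$ and $m_{p_0}=4$, or $n=12$ and $p_0$ has multiplicity 6 or is absent.

By (2.1.2) and proposition 2.1.1 we have $s\ge\sigma$ and $n\ge s+2\sigma$. Hence $s\ge4$, and either $n=12$, or $n=11$ and $s=4$.

Let $n=12$. Then $C=12T$, so $D\cdot C=0$. By (2.1.3) we get $D\cdot L=0$ for all $L$, so $D^2=0$. The Hodge index theorem gives $D=sT$. As $\sigma>3$, there is a triple point in $\W$. For it $a_p=1$ and $x_p=\frac14$, so $s=4$. This proves the claim for $n=12$.

Let $n=11$. By (2.2.4) we have $b=14$, $q\le2$ and $C^2=-(5-2q)$. There is at most one point of multiplicity 6, since two would leave no third point in $\W$. Adding (2.1.3) over the lines through $p\in\W$ gives
$$m_p(4-a_p)\le\sum_{p'\ne p}a_{p'}\le\sum_{p'\ne p}(m_{p'}-2)=16-m_p .$$
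Put $u_p=3a_p-m_p$, which vanishes at triple points. For the other points the possibilities are these:
$$\begin{array}{c|cccccc}
(a_p,m_p)&(1,4)&(2,4)&(2,5)&(3,5)&(3,6)&(4,6)\\ \hline
u_p&-1&2&1&4&3&6\\
u_pm_p&-4&8&5&20&18&36
\end{array}$$
Moreover, if $(1,4)$ occurs, then $a_p=m_p-2$ at all the other points.

The class $3D-C=H-\sum u_pE_p$ is orthogonal to $T$. So $\sum u_px_p=1$, and at least one type from the table occurs. The intersection form is negative semidefinite on $T^\perp$, so
$$\Big(\sum u_pm_p-11\Big)^2\le(5-2q)\Big(\sum u_p^2-1\Big). \eqno (3.2.2)$$
This excludes the following collections of types.
$$\begin{array}{l|c|c}
\hbox{types}&\hbox{left side}&\hbox{right side}\\ \hline
(4,6),\hbox{ alone or with others}&\ge441&\le175\\
(3,6)\hbox{ with others}&\ge144&\le72\\
(3,6)&49&40\\
(3,5)\hbox{ with }(2,4),\ (2,5)\hbox{ or }(3,5)&\ge196&\le31\\
(3,5),(1,4)&25&16\\
(3,5)&81&45\\
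(2,4),(2,4)&25&7\\
(2,4),(1,4)&49&4\\
(2,5)\hbox{ alone, or }(1,4)\hbox{ alone}&\ge36&0
\end{array}$$
Three collections remain. We write $x_1,x_2$ for the weights of their points.

For $(2,5),(2,5)$ we have $x_1+x_2=1$. Then $\sigma=s-x_1-x_2=3$, contrary to assumption.

For $(2,4),(2,5)$ we have $x_2=1-2x_1$. There are nine triple points, with total weight $2+2x_1$. The Cauchy inequality and $\sum x_p^2=1$ give $(7x_1-2)^2\le0$. So $x_2=\frac37$ and all the other weights are $\frac27$. The weights on a line missing the point of multiplicity 5 cannot then add up to 1.

For $(2,4)$ alone we have $x_1=\frac12$. The twelve triple points have $\sum x_p=3$ and $\sum x_p^2=\frac34$, so each has weight $\frac14$. This is (3.2.1).

\smallskip
{\it Step 4. A pencil.} Since $b=2n-8$, all intersection points of $\B$ outside $\W$ are double. So each curve of $Y$ over $C\subset X$ is rational or is fixed pointwise by a non trivial element of $G$. Let $A$ be the quotient of the Albanese variety of $Y$ whose 1-forms are spanned by the eigenforms with faithful characters. The map $Y\to A$ is non constant and contracts all these curves.

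These curves support the pull back of $D$, a non zero effective divisor of square zero. Hence the map is not generically finite. Its Stein factorization is an equivariant fibration $Y\to B$, and all of $H^0(Y,\Omega^1)_\chi$ comes from $B$. By lemma 1.3.1, $\chi$ is induced by a fibration $f$ with fiber class $\lambda D$, where $\lambda$ is a positive integer. We have $h(\chi)=\sum(1-\beta_i)-1$, and there are at least three special fibers.

Each connected component of $D$ has square zero, so it supports a whole fiber. Thus a special fiber either consists of lines of $\B$, or consists of hidden curves and is multiple. Let $c$ be the number of fibers of the first kind.

For a triple point $p$ the map $E_p\to\P^1$ has degree $\lambda$. Exactly three points of $E_p$ lie over these $c$ values, and their ramification indices are the multiplicities of the three lines. If $\nu_i$ are the multiplicities of the fibers of the second kind, the Hurwitz formula gives
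$$2\lambda-2\ge c\lambda-3+\sum_i\lambda(1-1/\nu_i). \eqno (3.2.3)$$
If $c\ge3$, then $\lambda=1$ and there is no fiber of the second kind. So $f$ is a pencil of quartics without hidden components, as required.

\smallskip
{\it Step 5. End of the proof.} It remains to exclude $c=2$ and $c=1$. By (3.2.1) a line has two triple points if it contains $p_0$, and four otherwise.

Let $c=2$. Then (3.2.3) gives $\lambda=2$ and one hidden double fiber. Each triple point lies on a double line of one fiber and on two simple lines of the other. Since multiple fibers have coprime multiplicities, both fibers contain simple lines. The first fiber contains two simple lines through a triple point, and one of these misses $p_0$. It meets a simple line of the second fiber at a point of $\W$, which must be triple. This is a contradiction.

Let $c=1$. There are two hidden fibers. Their multiplicities are coprime and divide $\lambda$. So (3.2.3) gives $\{\nu_1,\nu_2\}=\{2,3\}$ and $\lambda=6$, with equality. The map $E_p\to\P^1$ then has three branch values, with ramification $(2,2,2)$ and $(3,3)$ over two of them. Its dessin is a connected plane trivalent graph with two vertices. There are two such graphs, with faces $(2,2,2)$ and $(1,1,4)$. These are the possible multiplicities of the lines at a triple point.

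By coprimality the lines are not all double, so the type $(1,1,4)$ occurs. If $n=12$, the fiber is proportional to $C$ and all multiplicities are equal. Hence $n=11$. One of the two simple lines at a point of type $(1,1,4)$ misses $p_0$. Its four triple points lie on four distinct lines of multiplicity 4. These cannot all contain $p_0$, where the fiber has multiplicity 12. So one of them has four triple points, which lie on eight distinct simple lines. This gives at least 12 lines, a contradiction. $\Box$

\subsection{Examples.}

{\it Example 1.} Suppose that the incidence conditions of $\A$, that is $m-2$ equations for each point of multiplicity $m$, have independent differentials at $\A$. The same then holds for every subarrangement. If a subarrangement contains four lines in general position, the common kernel of the differentials contains the 8-dimensional tangent space to its projective orbit. This gives (0.1). Otherwise all its lines but at most one are concurrent, and (0.1) is immediate. So $\A$ is sparse.

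\smallskip\noindent{\it Example 2.} Rybnikov's arrangements [R] consist of two MacLane arrangements which share three concurrent lines and are otherwise in general position. A subset of $j\ge5$ MacLane lines has at most $2j-8$ triple points, and a smaller subset has at most one. It follows that Rybnikov's lattice is sparse. It has realizations with non isomorphic fundamental groups.

\smallskip\noindent{\it Example 3.} The arrangement $xy(x^2-y^2)(y^2-w^2)(w^2-x^2)=0$ is sparse and has a translated component ([S1]). Take $\theta_L=\frac12$ on the first four lines and $\theta_L=\frac14$ on the last four. Then $k=5$, and $k_p=2$ at the seven multiple points. So $\rho=-1$ and $h=1$: the superabundance comes from imposing seven points on conics.

\smallskip\noindent{\it Example 4.} The Pappus arrangement is sparse, although its nine incidences are dependent. For $\theta_L=\frac13$ we have $\rho=1$, while $h=1$. This is the second alternative of the theorem, with a pencil of cubics.

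\section{The characteristic varieties.}

\subsection{Splitting lines.}

A line $L\in\A-\B$ is {\it splitting} if $\prod t_{L'}=1$ at each point where $L$ meets $\B$, the product being over the lines of $\B$ through that point. Let $k_L$ be the number of these points. Two splitting lines are {\it adjacent} if they meet outside $\B$. This defines a graph which depends only on the lattice and on $\chi$.

A splitting line has $N$ disjoint preimages in $Y$, each with self-intersection $1-k_L$. Every other curve in the complement of the cyclic cover of $U$ has a non trivial stabilizer in $G$. So the exact sequence of cohomology with supports in this complement gives (cf. [Art])
$$d(\chi)=h(\chi)+h(\chi^{-1})+w(\chi). \eqno (4.1.1)$$
Here $w(\chi)$ is the dimension of the space of relations in $H^2(Y)_\chi$ among the $\chi$-components of chosen preimages of the splitting lines.

By the Hodge index theorem the Hermitian intersection form is negative definite on $H^{1,1}(Y)_\chi$. Hence $w(\chi)$ is the corank of a positive semidefinite Hermitian matrix $M$. Its diagonal entries are $k_L-1$. The entry for two adjacent lines is minus an $N$-th root of unity, and the other entries are zero.

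We say that a connected set $J$ of vertices has {\it trivial holonomy} if the preimage of the union of its lines consists of $N$ disjoint copies of that union. This means that the preimages can be chosen so that all entries of $M$ for adjacent lines of $J$ equal $-1$. Let $\deg_JL$ be the valence of $L$ in $J$. Looking at a coordinate of largest modulus in a null vector gives the following.

\begin{lem}
Suppose that $k_L-1\ge\deg_JL$ for all $L\in J$. Then the block of $M$ on $J$ has corank 1 if equality holds for all $L$ and the holonomy is trivial. Otherwise it is non singular.
\end{lem}

Assume now that $\A$ is sparse and that the lines of $\B$ are not concurrent. Then $e_L:=k_L-2\ge0$ for each splitting line, and $n\ge4$ if such a line exists. Let $J$ be a set of at least three splitting lines containing an adjacent pair $L_1,L_2$. Let $\varepsilon$ be the sum of $m_p-2$ over the intersection points of $\B$ outside $L_1\cup L_2$. The corresponding sum over the points on $L_i$ is $n-2k_{L_i}$. Hence (0.1) for $\B\cup J$ gives
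$$\sum_{L\in J}e_L+\varepsilon\le2(e_{L_1}+e_{L_2}). \eqno (4.1.2)$$

\begin{lem}
Let $J$ be a connected set of three or four splitting lines such that $k_L-1=\deg_JL\ge2$ for all $L\in J$. If the holonomy of $J$ is trivial for $\A$, then it is trivial for $\A'$.
\end{lem}

\noindent{\bf Proof.} The divisor $Z=\sum_{L\in J}L$ on $\hat X$ is orthogonal to its components. So it is nef with $Z^2=0$. Its $N\ge2$ disjoint copies in $Y$ are numerically equivalent, by the Hodge index theorem.

These copies support fibers of a fibration $Y\to B$. If $Y$ has irregularity zero, this holds because multiples of the copies are linearly equivalent. Otherwise the Albanese map contracts them, since their components are rational, and so its image is a curve. The fibration is equivariant, and $G$ acts faithfully on $B$ because it permutes the copies freely. By lemma 1.3.1, $\chi$ is induced by a fibration $f$ having $\lambda Z$ as a non special fiber.

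It suffices to show that the special fibers have no hidden components, apart from possibly one $(-1)$-curve. Indeed, by lemma 1.3.2, $\lambda Z$ is then a non special fiber for $\A'$ too, so its holonomy is trivial.

If $J$ is a triangle or a cycle of length four, then all $k_L=3$. So $f$ has genus one, and the number of blown up points is 9 or 10. Proposition 2.3.1 b) applies.

Otherwise $J$ is the complete graph on four vertices, or this graph minus an edge. In the latter case let $p_0$ be the common point of the two non adjacent lines. Then $Z=4H-2E_{p_0}-\sum E_p$, the term with $p_0$ being absent in the former case. We call the points other than $p_0$ simple.

For each edge of a cycle of length four in $J$, (4.1.2) forces $\varepsilon=0$. So only $p_0$ can lie on more than two lines of $\B$. A line of $J$ with $k_L=4$ shows that $n=8$, and that each line of $\B$ contains a simple point.

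If $\lambda=1$, a hidden curve $R$ misses the sections $E_p$ for all simple $p$, since its multiplicity is at least 2. Then $R\cdot Z\ge4\deg R-2\deg R>0$, which is absurd. So it remains to exclude $\lambda>1$.

For simple $p$ the map $E_p\to\P^1$ has degree $\lambda$ and is totally ramified over $f(Z)$. Over the $j\ge2$ special values at most two points are unramified. The Hurwitz formula gives $\lambda-1\ge(j\lambda-2)/2$. Hence $j=2$, both lines through $p$ have multiplicity 1, and the other points over the special values have index 2. Let $\B_1,\B_2$ be the sets of lines in the two special fibers.

If $\lambda$ is odd, each simple point lies on one line of each $\B_i$. Counting along the lines of $J$, each $\B_i$ has four lines, and two of them contain $p_0$ if it is present. So the sum of the lines of $\B_i$ is linearly equivalent to $Z$. Then $Z$ moves and $\lambda=1$.

If $\lambda$ is even, the two lines through a simple point belong to the same $\B_i$. Some hidden curve has multiplicity 2, so $\beta_1=\beta_2=\frac12$. By coprimality neither $\B_i$ is empty. Say $|\B_1|\le4$. Two adjacent lines of $J$ with $k_L=4$ each split $\B_1$ into pairs meeting at double points. Hence $\B_1$ consists of four lines in general position. Each line of $J$ is then a diagonal of this quadrilateral, which has only three diagonals. $\Box$

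\subsection{Combinatorial invariance.}

\begin{theo}
Let $\A$ be sparse, and let $\A'$ have the same lattice. Then $\Char_i(\A)=\Char_i(\A')$ for all $i$.
\end{theo}

\noindent{\bf Proof.} By 1.1, theorem 3.1.1 and (4.1.1), it suffices to treat $w(\chi)$. We show that the corank of the block of $M$ on each connected component $J$ of the graph is the same for $\A$ and $\A'$.

If $J$ is a tree, its holonomy is trivial and the two blocks coincide. This covers the case of a concurrent support, where the graph has no edges. So let $J$ contain a cycle.

\smallskip
{\it Step 1. Suppose that $k_{L_0}=2$ for some $L_0\in J$.} Take $L_0$ as the line at infinity. We may assume that $\B$ consists of vertical and horizontal lines. Every other splitting line is the graph of an affine bijection between these two families. So the families have the same number $\kappa$ of lines, and $k_L=\kappa$ for $L\ne L_0$.

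If $\kappa=2$, then $\B\cup J$ is a quadrilateral with its diagonals, which is projectively unique. If $\kappa\ge3$, then (4.1.2) gives $|J|=3$. The block has diagonal $(1,\kappa-1,\kappa-1)$, so its determinant is at least $\kappa(\kappa-4)$. It is non singular for $\kappa\ge5$.

Let $\kappa\le4$. We may take the other two lines of $J$ to be $y=x$ and $y=\phi(x)$, where the affine map $\phi$ permutes the $\kappa$ abscissae. The lattice determines this permutation, and hence the order of $\phi$, which is at most 4. After a translation $\phi(x)=\zeta x$, with $\zeta$ determined up to complex conjugation. Complex conjugation does not change the corank. For fixed $\zeta$ the configurations form a connected family. The entries of $M$ are constant in it, being integers or roots of unity up to sign.

\smallskip
{\it Step 2. Suppose that $e_L\ge1$ for all $L\in J$.} If $|J|\ge4$, then $J$ has two disjoint edges. Adding (4.1.2) for these shows that $|J|=4$. If $k_L-1\ge\deg_JL$ for all $L$, then lemmas 4.1.1 and 4.1.2 finish the proof.

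Otherwise some $L$ has $e_L=1$ and valence 3. Adding (4.1.2) for its three edges shows that all four lines have $e_L=1$. So $\varepsilon=0$ for every edge. The graph $J$ contains a triangle. A point on three or more lines of $\B$ would lie on two lines of this triangle, which are adjacent. Thus $\B$ has only double points, and $n=6$.

Each splitting line determines a perfect matching of the six lines. Two adjacent ones form a hexagon, along which $\chi$ takes alternate values $t$ and $t^{-1}$. If $t\ne-1$, splitting lines correspond to permutations of three letters, and adjacent ones have the same parity. This would give $|J|\le3$. Hence $t=-1$, and the entries of $M$ for adjacent lines are $\pm1$.

The cycles of $J$ are generated by triangles. So the block is determined, up to conjugation by a diagonal matrix, by the set of triangles with trivial holonomy. By lemma 4.1.2 this set is the same for $\A$ and $\A'$. $\Box$

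\begin{coro}
The lattice of a sparse arrangement determines the Betti numbers of all finite abelian covers of its complement, and the irregularities of their smooth compactifications. It determines the characteristic polynomials of the monodromy of its Milnor fiber.
\end{coro}

\noindent{\bf Proof.} For a finite abelian cover, $b_1$ is the sum of $d(\chi)$ over the characters of its group. The irregularity is the sum of $h(\chi)$ over the non trivial ones. The Milnor fiber is the cyclic cover corresponding to the characters with all $t_L$ equal, and the eigenspaces of its monodromy are their cohomology groups. The second cohomology is recovered from the Euler characteristic of $U$. $\Box$

\subsection{Remarks.}

1. Let an arrangement of hyperplanes in any dimension satisfy (0.1), with flats of codimension two in place of points. Its generic plane section is sparse and has the same fundamental group. So the characteristic varieties of this group are combinatorial.

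\smallskip\noindent 2. For a given character the proof uses (0.1) only for its support together with its splitting lines. So the depth of this character is combinatorial in any arrangement in which those lines form a sparse subarrangement.

\smallskip\noindent 3. The Hesse arrangement and its dual are not sparse. Each exceeds (0.1) by two.

\medskip\noindent{\bf Problem.} Suppose that a character of an arbitrary arrangement is induced by a fibration with at least three special fibers. Are the classes of the hidden components effective for every realization of the lattice?

\end{document}
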